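\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theoremi}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Arg}{Arg}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Green's formula for arbitrary measures]{Brownian Green's formula for arbitrary measures, and the L\'evy area in Gaussian multiplicative chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

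\begin{document}

\begin{abstract}
We prove that the truncated winding function of a planar Brownian motion, integrated against any Radon measure whose logarithmic potential is finite at the starting point, converges almost surely. The limit is given by an It\^o integral. In particular the L\'evy area relative to the Liouville measure, previously constructed for $\gamma<\sqrt{4/3}$, exists for all $\gamma<2$. We also find its exact integrability, regularity and H\"older exponents.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $X$ be a standard Brownian motion in $\R^2=\C$, started from $0$. Close $X_{|[0,1]}$ by its chord, and let $\theta(z)$ be the winding number of the resulting loop around $z$, with $\theta=0$ on the loop. By Green's formula, $\int\theta\dd z$ should be the L\'evy area of $X$. But $\theta$ is not integrable, as follows from Werner's estimates \cite{W94}, and the integral has to be regularised. Werner \cite{W95} obtained the first Green formulas of this kind. Sauzedde then proved that, with
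\[ [x]_K=\max(-K,\min(x,K)), \]
the integral $\int[\theta]_K\dd\mu$ converges almost surely as $K\to\infty$ in three cases: when $\mu$ is the Lebesgue measure \cite{LAWA}, when $\mu$ is an independent Gaussian multiplicative chaos of parameter $\gamma<\sqrt{4/3}$ \cite{S21}, and when $\mu$ has a H\"older continuous density \cite{S23}. These proofs cut the path into pieces and compare the sets $\{\theta\geq K\}$ and $\{\theta\leq-K\}$. For the Lebesgue measure, these sets are now very well understood \cite{BWE,Wang}. To our knowledge, \cite{S21} remains the best result for singular measures.

We show that neither the bound on $\gamma$, nor the Gaussian structure, nor any regularity of $\mu$ is needed. Measures are positive throughout; signed measures are dealt with by linearity. For a compactly supported finite measure $\mu$, set
\[ V_\mu(x)=\int\frac{\dd\mu(z)}{|x-z|},\qquad b_\mu(x)=\int\frac{\dd\mu(z)}{x-z},\]
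with $b_\mu=0$ where $V_\mu=\infty$. We write $\Log$ and $\Arg$ for the principal determinations.

\begin{theoremi}\label{th:1}
Let $\mu$ be a Radon measure on $\C$ such that
\begin{equation}\label{eq:H}
\int\log_+(1/|z|)\dd\mu(z)<\infty .
\end{equation}
There are finite random variables $\A(\mu)$ and $F(\mu)\geq0$ such that, almost surely, as $K\to\infty$,
\[
\int[\theta]_K\dd\mu\to\A(\mu),\qquad
\int\theta\,\one_{|\theta|\leq K}\dd\mu\to\A(\mu),\qquad
K\mu(\pm\theta\geq K)\to\frac{F(\mu)}{2\pi}.
\]
If $\mu$ has compact support, then $\int_0^1V_\mu(X_t)^2\dd t<\infty$ almost surely, and
\begin{equation}\label{eq:green}
2\pi i\,\A(\mu)-\pi F(\mu)=Z(\mu):=\int_0^1b_\mu(X_t)\dd X_t-\int\Log\frac{X_1-z}{X_0-z}\dd\mu(z).
\end{equation}
\end{theoremi}

The imaginary part of \eqref{eq:green} is Green's formula. Its real part identifies $F(\mu)$ with the value at time $1$ of the additive functional associated with $\mu$ (Remark \ref{rem:F}).

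Condition \eqref{eq:H} only concerns the starting point, and the logarithm in it cannot be replaced by a function of smaller order (Proposition \ref{prop:log}). By Fubini's theorem, every Radon measure satisfies it at almost every point. Hence it holds almost surely for every random Radon measure with a translation invariant law. Theorem \ref{th:1} thus also covers the critical chaos \cite{DRSV} and the atomic chaos \cite{BJRV} of a stationary field. In contrast with \cite{S23}, the null event depends on $\mu$. This is unavoidable here, as the restriction of the Lebesgue measure to $\{\theta>0\}$ shows.

We now turn to the setting of \cite{S21}. Let $\gamma\in(0,2)$, and let $\Phi$ be a centred Gaussian field with covariance
\[\Gamma(z,w)=\log_+(1/|z-w|)+g(z,w),\]
where $g$ is bounded and continuous. Let $\M=e^{\gamma\Phi-\frac{\gamma^2}{2}\E[\Phi^2]}\dd z$ be the associated chaos \cite{Kahane,RV}. The field and the Brownian motion live on the two factors of a product space $\Omega^\M\times\Omega^X$. In \cite[Theorem 1]{S21}, $\A(\M)$ is constructed for $\gamma<\sqrt{4/3}$ and $g\in\mathcal C^2$, and is shown to lie in $L^p(\Omega^X,L^2(\Omega^\M))$ for $2\leq p<4/\gamma^2$.

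\begin{theoremi}\label{th:2}
For every $\gamma\in(0,2)$, the integral $\int[\theta]_K\dd\M$ converges almost surely to $\A(\M)$. For all $p\in[1,\infty)$ and $q\in[1,4/\gamma^2)$, it also converges in $L^p(\Omega^X,L^q(\Omega^\M))$ and in $L^q(\Omega^\M,L^p(\Omega^X))$. For $q=4/\gamma^2$ and $p>1$, the limit belongs to neither of these spaces.
\end{theoremi}

For $(s,t)\in\Delta=\{0\leq s\leq t\leq1\}$, let $\A_{s,t}$ be the same limit for the path $X_{|[s,t]}$. Let $T_{s,u,t}$ be the triangle with vertices $X_s,X_u,X_t$, and $\epsilon_{s,u,t}=\pm1$ its orientation. As in \cite{S21}, the \emph{Chen relation} is the identity
\begin{equation}\label{eq:chen}
\A_{s,t}=\A_{s,u}+\A_{u,t}+\epsilon_{s,u,t}\M(T_{s,u,t})\qquad\text{for all }s\leq u\leq t,
\end{equation}
and $\A$ is \emph{$\beta$-regular} if $\sup_{s<t}|\A_{s,t}|/(t-s)^\beta<\infty$.

\begin{theoremi}\label{th:3}
For every $\gamma\in(0,2)$, the family $(\A_{s,t})_{(s,t)\in\Delta}$ has a continuous modification which satisfies the Chen relation. Almost surely, this modification is
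\begin{enumerate}
\item $\beta$-regular for all $\beta<(1-\frac\gamma2)^2$, and for no $\beta>(1-\frac\gamma2)^2$;
\item $\beta$-H\"older continuous for all $\beta<\min(\frac12,(1-\frac\gamma2)^2)$, and for no $\beta$ larger than this minimum.
\end{enumerate}
\end{theoremi}

In \cite[Theorem 3]{S21}, continuity is obtained for $\gamma<2(\sqrt2-1)$, with the smaller exponents $\min(\frac12-\frac{\gamma^2}4,1+\frac{\gamma^2}4-\sqrt2\gamma)$ and $\frac12(1+\frac{\gamma^2}4-\sqrt2\gamma)$. We do not consider the deterministic H\"older curves also studied there.

Sections \ref{sec:strategy} to \ref{sec:sweep} contain the proof of Theorem \ref{th:1}, and make no use of multiplicative chaos. Theorems \ref{th:2} and \ref{th:3} are proved in Sections \ref{sec:moments} to \ref{sec:chen}.

\section{Strategy of the proof of Theorem 1}\label{sec:strategy}

The function $\theta$ vanishes outside any disc containing the path, so we may assume that $\mu$ has compact support. A given point $z\neq0$ is almost surely not on the loop, and $\mu(\{0\})=0$. The loop is therefore almost surely $\mu$-negligible.

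We replace $[\,\cdot\,]_K$ by a holomorphic cut-off. For $\Re\zeta\leq0$, set
\[ h_K(\zeta)=\frac{\zeta}{1-\zeta/K},\qquad h_K'(\zeta)=\frac1{(1-\zeta/K)^2}.\]
Since $|1-\zeta/K|\geq\max(1,|\zeta|/K)$, we have
\begin{equation}\label{eq:h}
|h_K|\leq K,\qquad|h_K'(\zeta)|\leq\min(1,K^2/|\zeta|^2),\qquad|1-h_K'(\zeta)|\leq2|\zeta|/K .
\end{equation}
In particular $h_K$ is $1$-Lipschitz. Define
\[S_K(\mu)=\int h_K(2\pi i\theta)\dd\mu .\]

\begin{proposition}\label{prop:main}
Let $\mu$ have compact support and satisfy \eqref{eq:H}, and let $a>0$. Almost surely, $\int_0^1V_\mu(X_t)^2\dd t<\infty$ and $S_{a16^k}(\mu)\to Z(\mu)$ as $k\to\infty$.
\end{proposition}

Theorem \ref{th:1} follows from this proposition and the next lemma, applied to the image of $\mu$ by $2\pi\theta$. The lemma is a variant of the classical description of the domain of attraction of the Cauchy law \cite{GK}.

\begin{lemma}\label{le:tauber}
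Let $m$ be a finite measure on $\R$, and $s(K)=\int h_K(ix)\dd m(x)$. Let $f_K(x)$ denote either $[x]_K$ or $x\one_{|x|\leq K}$. Then $|\int f_K\dd m|\leq2|s(K)|$. If there are reals $A,c$ such that $s(a16^k)\to iA-c$ for all rational $a>0$, then, as $K\to\infty$,
\[\int f_K\dd m\to A,\qquad K\,m(\pm x\geq K)\to c/\pi .\]
\end{lemma}

\begin{proof}
Let $\sigma_K$ be the image by $x\mapsto y=x/K$ of the measure $K\frac{(x/K)^2}{1+(x/K)^2}\dd m(x)$. We identify $\R\cup\{\infty\}$ with the unit circle through $\omega=\frac{1+iy}{1-iy}$. Direct computations give
\begin{gather}
\sigma_K(\R)=-\Re s(K),\qquad\int f_K\dd m=\Im s(K)+\int\varphi\dd\sigma_K,\label{eq:t1}\\
s(aK)-s(K)=(a-1)\int\frac{\omega}{1+(a-1)(1+\omega)/2}\dd\sigma_K,\label{eq:t2}
\end{gather}
where $\varphi(y)=\big(f_1(y)-\frac y{1+y^2}\big)\frac{1+y^2}{y^2}$. The function $\varphi$ is odd, bounded by $1$, and has finitely many discontinuities on the circle. The first claim follows.

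Let $\sigma$ be a weak limit point of $(\sigma_{16^k})$ on the circle. It has mass $c$. For $\sigma$, the integral in \eqref{eq:t2} vanishes at every positive rational $a\neq1$. Expanding it in powers of $a-1$, we get $\int\omega(1+\omega)^n\dd\sigma=0$ for all $n\geq0$, hence $\int\omega^n\dd\sigma=0$ for all $n\geq1$. Thus $\sigma$ is uniform on the circle, that is, $\sigma=\frac{c\dd y}{\pi(1+y^2)}$.

Therefore $\sigma_{16^k}\to\sigma$. The integrands in \eqref{eq:t2} are equicontinuous for $a\in[1,16]$, so $s(a16^k)-s(16^k)\to0$ uniformly in $a\in[1,16]$. Hence $s(K)\to iA-c$ along all reals. The argument above now applies along any sequence, and $\sigma_K\to\sigma$ as $K\to\infty$. We conclude by \eqref{eq:t1} and the identity $Km(\pm x\geq K)=\int_{\pm y\geq1}(1+y^{-2})\dd\sigma_K$.
\end{proof}

We first prove Proposition \ref{prop:main} for measures with bounded potential. The winding angle around $z$ is the imaginary part of the conformal martingale $\log(X_t-z)$; for classical uses of this fact, see \cite{Yor,Durrett}. It\^o's formula thus turns $S_K$ into a single stochastic integral, whose integrand is dominated by $V_\mu(X_t)$.

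To obtain almost sure convergence, we compare this integral with a martingale in $k$ by means of a square function, a device borrowed from ergodic theory (see e.g.\ \cite{JKRW}). Finally, we reduce the general case to that of bounded potentials by spreading the mass of $\mu$ over discs which the path avoids. This last step is in the spirit of the Calder\'on--Zygmund decomposition.

\section{Three estimates for measures with bounded potential}\label{sec:est}

Fix $R\geq1$. Let $D=B(0,R)$, let $\tau$ be the exit time of $X$ from $D$, and set
\[\ell(x)=\log\frac{8R}{|x|},\qquad U_\mu(x)=\int\ell(x-z)\dd\mu(z).\]
We have $\ell\geq1$ on $\bar B(0,2R)$. The mean of $\ell(\cdot-y)$ over the circle with centre $z$ and radius $r$ is $\ell(\max(r,|z-y|))$. The Green function of Brownian motion in $D$ is at most $\frac1\pi\ell(x-y)$.

We call $\mu$ \emph{tame} if it is carried by $B(0,R/2)$ and $\|\mu\|:=\sup_{\bar D}U_\mu$ is finite. Then $\mu(\C)\leq\|\mu\|$. Until the end of Section \ref{sec:mart}, $\mu$ is tame, and we write $V=V_\mu$ and $b=b_\mu$.

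\begin{lemma}\label{le:energy}
For all $y\in\bar D$, $\int_DV(x)^2\ell(x-y)\dd x\leq8\pi\|\mu\|^2$. Consequently, for all integers $n\geq1$,
\[\E\Big[\Big(\int_0^\tau V(X_t)^2\dd t\Big)^n\Big]\leq n!\,(8\|\mu\|^2)^n,\qquad\text{and}\qquad\E\int_0^1V(X_t)^2\dd t<\infty.\]
\end{lemma}

\begin{proof}
Write $V(x)^2$ as a double integral in $(z,z')$. At the cost of a factor $2$, we restrict it to $|x-z|\leq|x-z'|$, and then $|x-z'|\geq\max(|x-z|,|z-z'|/2)$. In polar coordinates around $z$,
\begin{align*}
\int_DV(x)^2\ell(x-y)\dd x&\leq4\pi\iint\ell(z-y)\int_0^{2R}\frac{\dd r}{\max(r,|z-z'|/2)}\dd\mu(z')\dd\mu(z)\\
&\leq8\pi\iint\ell(z-y)\ell(z-z')\dd\mu(z')\dd\mu(z)\leq8\pi\|\mu\|^2.
\end{align*}
So $\int_0^\tau V(X_t)^2\dd t$ has mean at most $8\|\mu\|^2$ from any starting point, and Kac's moment formula gives the second claim. For the third, note that $V$ is bounded outside $D$, and that the heat kernel satisfies $\int_0^1p_t(x)\dd t\leq C_R\,\ell(x)$ on $D$.
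\end{proof}

For $z\in B(0,R/2)\setminus\{0\}$, let $\phi_t(z)$ be the continuous determination of $\arg\frac{X_t-z}{X_0-z}$ with $\phi_0(z)=0$. Set $\rho_t(z)=\ell(X_t-z)$ and
\[\zeta_t(z)=-\rho_t(z)+i\phi_t(z),\qquad\text{so that}\qquad\dd\zeta_t(z)=\frac{\dd X_t}{X_t-z}.\]
For $t\leq\tau$ we have $\rho_t(z)\geq1$. For $z$ off the loop,
\begin{equation}\label{eq:theta}
2\pi i\,\theta(z)=\zeta_1(z)-\zeta_0(z)-\Log\frac{X_1-z}{X_0-z}.
\end{equation}

\begin{lemma}\label{le:tail}
Let $m_t(z)=\max(\rho_0(z),\rho_t(z))$. There is an absolute constant $C$ such that, for all $u\geq1$ and all Borel $f\geq0$,
\[\E\int_0^\tau f(X_t)\one_{|\phi_t(z)|\geq um_t(z)}\dd t\leq\frac Cu\int_Df(x)\ell(x)\dd x .\]
\end{lemma}

\begin{proof}
The process $\zeta(z)$ is a planar Brownian motion started from $-\rho_0$, run with the clock $\int|X_t-z|^{-2}\dd t$. It stays in the left half-plane until $\tau$. The Green function of this half-plane, between $-\rho_0$ and $-\rho+i\phi$, is
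\[\frac1{2\pi}\log\Big(1+\frac{4\rho_0\rho}{(\rho-\rho_0)^2+\phi^2}\Big)\leq\frac{\rho_0\rho}{\phi^2}.\]
We have $X_t=x(\zeta_t)$ with $x(\zeta)=z-8R\frac z{|z|}e^\zeta$. The Jacobian of this map is $|x-z|^2$, which compensates the clock. The preimages of a point $x\in D$ have $\rho=\ell(x-z)$, and their imaginary parts form a coset of $2\pi\mathbb Z$. Summing the Green function over those with $|\phi|\geq u\max(\rho_0,\rho)$ gives at most
\[\frac{C\rho_0\rho}{u\max(\rho_0,\rho)}=\frac Cu\min(\ell(z),\ell(x-z))\leq\frac{2C}u\ell(x),\]
because $|x|\leq2\max(|z|,|x-z|)$.
\end{proof}

\begin{lemma}\label{le:W}
Let $W_t=\displaystyle\int\frac{1+\log_+(|\phi_t(z)|/\rho_t(z))}{|X_t-z|}\dd\mu(z)$. Then $\E\int_0^\tau W_t^2\dd t<\infty$.
\end{lemma}

\begin{proof}
We have $W_t\leq V(X_t)+W'_t+W''(X_t)$, where
\[W'_t=\int\frac{\log_+(|\phi_t(z)|/m_t(z))}{|X_t-z|}\dd\mu(z),\qquad W''(x)=\int\frac{\log_+(\ell(z)/\ell(x-z))}{|x-z|}\dd\mu(z).\]
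The first term is controlled by Lemma \ref{le:energy}. For the second, use the Cauchy--Schwarz inequality, then Lemma \ref{le:tail} with $f=V/|\cdot-z|$, integrated against $2u^{-1}\log u\dd u$:
\[\E\int_0^\tau W_t'^2\dd t\leq\int\E\Big[\int_0^\tau\frac{V(X_t)}{|X_t-z|}\log_+^2\frac{|\phi_t(z)|}{m_t(z)}\dd t\Big]\dd\mu(z)\leq C\int_DV^2\ell\dd x<\infty.\]
For the third, polar coordinates around $z$ and the change of variable $s=\ell(r)$ give
\[\int_D\frac{\log_+^2(\ell(z)/\ell(x-z))}{|x-z|^2}\ell(x)\dd x\leq2\pi\int_0^{\ell(z)}s\log^2\frac{\ell(z)}s\dd s=\frac\pi2\ell(z)^2 .\]
By Minkowski's inequality, the norm of $W''$ in $L^2(D,\ell\dd x)$ is at most $CU_\mu(0)$.
\end{proof}

\section{Comparing $S_K$ with a stochastic integral}\label{sec:compare}

For $t\leq\tau$, set
\[H^K_t=\int\frac{h_K'(\zeta_t(z))}{X_t-z}\dd\mu(z),\qquad\text{so that }|H_t^K|\leq V(X_t).\]

\begin{lemma}\label{le:ito}
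Almost surely on $\{\tau>1\}$, we have $S_K(\mu)=\int_0^{1\wedge\tau}H^K_t\dd X_t+E_K$, where
\[|E_K|\leq6\|\mu\|\qquad\text{and}\qquad E_K\underset{K\to\infty}\longrightarrow-\int\Log\frac{X_1-z}{X_0-z}\dd\mu(z).\]
\end{lemma}

\begin{proof}
Since $h_K$ is holomorphic, It\^o's formula gives, for each $z$,
\[h_K(\zeta_{1\wedge\tau}(z))-h_K(\zeta_0(z))=\int_0^{1\wedge\tau}\frac{h_K'(\zeta_t(z))}{X_t-z}\dd X_t .\]
The corresponding martingale is bounded by $2K$, so its expected bracket is bounded uniformly in $z$. The stochastic Fubini theorem \cite[Theorem IV.65]{Protter} therefore allows us to integrate against $\mu$. We obtain the decomposition with
\[E_K=\int\big(h_K(2\pi i\theta)-h_K(\zeta_1)+h_K(\zeta_0)\big)\dd\mu .\]
As $h_K$ is $1$-Lipschitz and $h_K(0)=0$, the integrand is bounded by $\pi+\rho_1(z)+\rho_0(z)$. We conclude by dominated convergence and \eqref{eq:theta}.
\end{proof}

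This already gives the moment bound needed in the second part. For a Radon measure $\nu$, set
\[P_n(\nu)=\sup_{x\in\C}\int_{B(0,n)}\Big(1+\log_+\frac1{|x-z|}\Big)\dd\nu(z),\qquad\Xi(\nu)=\sum_{n\geq1}e^{-n}P_n(\nu).\]

\begin{corollary}\label{co:moments}
For all $p\in[1,\infty)$, there is $C_p$ such that, for all $\nu$ and $K$,
\[\Big\|\int[\theta]_K\dd\nu\Big\|_{L^p}\leq C_p\,\Xi(\nu).\]
\end{corollary}

\begin{proof}
By Lemmas \ref{le:ito} and \ref{le:energy} and the Burkholder--Davis--Gundy inequality, $\|S_K(\mu)\one_{\tau>1}\|_{L^{2p}}\leq C_p\|\mu\|$, with $C_p$ independent of $R$ and $K$. By the first claim of Lemma \ref{le:tauber}, the same bound holds for $\one_{\tau>1}\int[\theta]_K\dd\mu$.

On the event $\{n-1\leq\sup_{[0,1]}|X|<n\}$, we may replace $\nu$ by $\mu=\nu_{|B(0,n)}$. Taking $R=2n$, we have $\|\mu\|\leq\log(16n)P_n(\nu)$. We conclude by H\"older's inequality and the Gaussian tail of $\sup_{[0,1]}|X|$.
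\end{proof}

We now show that cutting off the winding at height $K$ amounts to cutting off the kernel $1/(x-z)$ at an exponentially small distance. Fix $a>0$, let $\chi(r)=\min(1,(2r-1)_+)$, and set, for $k\geq0$,
\[K_k=a16^k,\qquad\delta_k=2^{-16^k},\qquad\eps_k=\delta_k^2,\qquad b_k(x)=\int\frac{\chi(|x-z|/\eps_k)}{x-z}\dd\mu(z).\]

\begin{lemma}\label{le:square}
Almost surely, $\int_0^{1\wedge\tau}\big(H_t^{K_k}-b_k(X_t)\big)\dd X_t\to0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Fix $z$ and $t\leq\tau$, and write $\zeta=\zeta_t(z)=-\rho+i\phi$. We make three observations.
\begin{itemize}
\item By \eqref{eq:h}, $\sum_k|h'_{K_k}(\zeta)-\one_{K_k\geq|\zeta|}|\leq C$.
\item At most $2+\log_+(|\phi|/\rho)$ indices $k$ satisfy $\rho\leq K_k<|\zeta|$.
\item The number $\chi(|X_t-z|/\eps_k)$ equals $1$ if $\rho\leq16^k$, and $0$ if $\rho\geq16^k\log(64R)$. It thus equals $\one_{K_k\geq\rho}$ for all but at most $C_{a,R}$ indices.
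\end{itemize}
Integrating against $|X_t-z|^{-1}\dd\mu(z)$, we get $\sum_k|H_t^{K_k}-b_k(X_t)|\leq C_{a,R}W_t$. By It\^o's isometry and Lemma \ref{le:W},
\[\sum_k\E\Big|\int_0^{1\wedge\tau}\big(H_t^{K_k}-b_k(X_t)\big)\dd X_t\Big|^2\leq2C_{a,R}^2\,\E\int_0^\tau W_t^2\dd t<\infty.\qedhere\]
\end{proof}

\section{A martingale across scales}\label{sec:mart}

Write $I(f)=\int_0^1f(X_t)\dd X_t$. By Lemma \ref{le:energy} and dominated convergence, $I(b_k)\to I(b)$ in $L^2$.

\begin{lemma}\label{le:mart}
Almost surely, $I(b_k)\to I(b)$.
\end{lemma}

\begin{proof}
Let $\G_k$ be generated by the positions of $X$ at the multiples of $\delta_k$ in $[0,1]$. These $\sigma$-fields increase to $\sigma(X_t,t\leq1)$, so $\E[I(b)|\G_k]\to I(b)$ almost surely. We write
\begin{multline*}
\E[I(b)|\G_k]-I(b_{k-1})=\big(\E[I(b_{k-1})|\G_k]-I(b_{k-1})\big)\\+\E[I(b_k-b_{k-1})|\G_k]+\E[I(b-b_k)|\G_k],
\end{multline*}
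and show that each of the three terms tends to $0$ almost surely. Constants may depend on $\mu$.

\emph{First term.} The function $b_{k-1}$ is $C\eps_{k-1}^{-2}$-Lipschitz. The Riemann sum of $I(b_{k-1})$ along the grid of mesh $\delta_k$ is $\G_k$-measurable, and its distance to $I(b_{k-1})$ in $L^2$ is at most $C\eps_{k-1}^{-2}\delta_k^{1/2}=C\delta_{k-1}^4$. This is summable.

\emph{Second term.} Since $\chi$ is monotone, $\sum_k|b_k-b_{k-1}|\leq V$. Hence
\[\sum_k\|I(b_k-b_{k-1})\|_{L^2}^2\leq2\,\E\int_0^1V(X_t)^2\dd t<\infty.\]

\emph{Third term.} Let $t^+$ be the first point of the grid strictly after $t$. For $t<t'\leq t^+$, given $\G_k$ and the path up to time $t$, the increment $X_{t'}-X_t$ has mean $\frac{t'-t}{t^+-t}(X_{t^+}-X_t)$. We use this in Riemann sums along partitions which refine the grid, and let their mesh tend to $0$. For bounded Lipschitz $f$, we obtain
\begin{equation}\label{eq:bridge}
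\big\|\E[I(f)|\G_k]\big\|_{L^1}\leq\sqrt2\int_0^1\frac{\E|f(X_t)|}{\sqrt{t^+-t}}\dd t .
\end{equation}
Take $f=b_n-b_k$ with $n>k$. Then
\[\E|f(X_t)|\leq\int\E\Big[\frac{\one_{|X_t-z|<\eps_k}}{|X_t-z|}\Big]\dd\mu(z)\leq\eps_k^{1/2}\int\E|X_t-z|^{-3/2}\dd\mu(z)\leq C\eps_k^{1/2}t^{-3/4}.\]
Summing over the cells of the grid gives $\int_0^1t^{-3/4}(t^+-t)^{-1/2}\dd t\leq C\delta_k^{-1/2}$. Letting $n\to\infty$ in \eqref{eq:bridge}, we see that the third term has $L^1$ norm at most $C\delta_k^{1/2}$. This is summable.
\end{proof}

Lemmas \ref{le:ito}, \ref{le:square} and \ref{le:mart} together show that
\begin{equation}\label{eq:tame}
\text{for tame $\mu$,}\quad S_{a16^k}(\mu)\to Z(\mu)\quad\text{almost surely on }\{\tau>1\}.
\end{equation}

\section{From bounded potentials to general measures}\label{sec:sweep}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Choose $R$ such that $\mu$ is carried by $B(0,R/4)$, and $\lambda>U_\mu(0)$. By lower semicontinuity, the set
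\[\mathcal K=\{x\in\bar D:U_\mu(x)\leq\lambda\}\]
is compact, and it contains $0$. The process $U_\mu(X_{t\wedge\tau})$ is a nonnegative supermartingale, being a mixture of nonnegative local martingales. Hence the event $\Omega_{R,\lambda}=\{\tau>1,\ X([0,1])\subset\mathcal K\}$ has probability at least $\PP(\tau>1)-U_\mu(0)/\lambda$. This can be made arbitrarily close to $1$, so it suffices to argue on $\Omega_{R,\lambda}$.

Let $d(z)$ be the distance from $z$ to $\mathcal K$. Let $\varpi_z$ be the uniform probability measure on the open disc $B_z=B(z,d(z))$, with $\varpi_z=\delta_z$ if $d(z)=0$. Set
\[\tilde\mu=\int\varpi_z\dd\mu(z).\]

\emph{The measure $\tilde\mu$ is tame.} It is carried by $B(0,R/2)$, because $d(z)\leq|z|$. Let $x\in\bar D$, and let $x^*$ be a point of $\mathcal K$ closest to $x$. Then $|x^*-z|\leq d(z)+2|x-z|$. By the formula for circle means,
\[\int\ell(x-w)\dd\varpi_z(w)\leq\ell\big(\max(|x-z|,d(z))\big)+\tfrac12\leq\ell(x^*-z)+2 .\]
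Thus $U_{\tilde\mu}(x)\leq\lambda+2\mu(\C)$.

\emph{The stochastic integrals agree.} If $x\in\mathcal K$, then $w\mapsto1/(x-w)$ is holomorphic and integrable on $B_z$, so its $\varpi_z$-mean is $1/(x-z)$. On $\mathcal K$ we therefore have $V_\mu\leq V_{\tilde\mu}$, and $b_\mu=b_{\tilde\mu}$ wherever $V_{\tilde\mu}$ is finite. By Lemma \ref{le:energy}, $\int_0^1V_\mu(X_t)^2\dd t$ is finite on $\Omega_{R,\lambda}$, and hence almost surely. By locality of the It\^o integral, $I(b_\mu)=I(b_{\tilde\mu})$ on $\Omega_{R,\lambda}$.

\emph{The windings differ only through the chord.} On $\Omega_{R,\lambda}$, the disc $B_z$ does not meet $X([0,1])$. The chord cuts it into at most two pieces, on which $\theta$ is constant, with values differing by at most $1$. Hence
\[S_K(\mu)-S_K(\tilde\mu)=\int\Big(h_K(2\pi i\theta(z))-\int h_K(2\pi i\theta)\dd\varpi_z\Big)\dd\mu(z),\]
where the integrand is bounded by $2\pi$ and tends to $2\pi i(\theta(z)-\int\theta\dd\varpi_z)$ for $\mu$-almost every $z$.

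Let $\Lambda(w)=\Log\frac{X_1-w}{X_0-w}$. This function is integrable for $\mu$ and $\tilde\mu$, since both potentials are finite at $X_0$ and $X_1$. By \eqref{eq:theta}, $2\pi i\theta+\Lambda$ coincides off the chord with $\zeta_1-\zeta_0$, which is a determination of $\log\frac{X_1-w}{X_0-w}$ that is holomorphic on $B_z$. By the mean value property, the limit of the integrand is therefore $\int\Lambda\dd\varpi_z-\Lambda(z)$. By dominated convergence,
\[S_K(\mu)-S_K(\tilde\mu)\longrightarrow\int\Lambda\dd\tilde\mu-\int\Lambda\dd\mu=Z(\mu)-Z(\tilde\mu).\]
We conclude by applying \eqref{eq:tame} to $\tilde\mu$.
\end{proof}

This completes the proof of Theorem \ref{th:1}.

\begin{remark}\label{rem:F}
Let $\mu_\eps$ be the convolution of a compactly supported $\mu$ satisfying \eqref{eq:H} with a smooth radial approximation of the identity. Let $u_\eps=\log|\cdot|*\mu_\eps$. By It\^o's formula,
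\[u_\eps(X_1)-u_\eps(0)=\Re I(b_{\mu_\eps})+\pi\int_0^1\mu_\eps(X_t)\dd t.\]
We have $u_\eps\to\log|\cdot|*\mu$ pointwise and $|b_{\mu_\eps}|\leq V_\mu$, and $b_{\mu_\eps}\to b_\mu$ where $V_\mu<\infty$. Comparing with \eqref{eq:green}, we get $F(\mu)=\lim_{\eps\to0}\int_0^1\mu_\eps(X_t)\dd t$ in probability. For $\mu=\M$, this is the clock of the Liouville Brownian motion \cite{GRV,BerLBM}.
\end{remark}

\begin{proposition}\label{prop:log}
Let $w:(0,1)\to[1,\infty)$ satisfy $w(r)=o(\log\frac1r)$ as $r\to0$. There is a finite measure $\mu$ on $B(0,1)\setminus\{0\}$, with $\int w(|z|)\dd\mu<\infty$, such that $|\int[\theta]_K\dd\mu|\to\infty$ in probability along a sequence $K\to\infty$.
\end{proposition}

\begin{proof}
We take $\mu=\sum_{n\geq1} a_n\delta_{z_n}$ with $z_n=e^{-L_n}$ and $L_0=1$. Given the previous terms, choose $c_n\geq1$ such that $\PP(\sum_{m<n}a_m|\theta(z_m)|>c_n)\leq1/n$. Then choose $L_n\geq L_{n-1}+1$ so large that $a_n=nc_n/L_n$ satisfies $a_n\max(w(z_n),L_{n-1})\leq2^{-n}$. With probability at least $1-1/n$,
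\[\Big|\int[\theta]_{L_n}\dd\mu\Big|\geq nc_n\big|[\theta(z_n)/L_n]_1\big|-c_n-1 .\]
By Spitzer's theorem \cite{Spitzer} and scaling, $2\pi\theta(z_n)/L_n$ converges in law to a standard Cauchy variable. The claim follows.
\end{proof}

\section{Moments in the Liouville case}\label{sec:moments}

Set $\xi(q)=(2+\frac{\gamma^2}2)q-\frac{\gamma^2}2q^2$ and $d_\gamma=2(1-\frac\gamma2)^2$. Besides $\E[\M(\mathrm dz)]=\mathrm dz$, we use three standard facts.

\smallskip
\noindent(M1) For all $q\in(-\infty,4/\gamma^2)$, there is $C$ such that $\E[\M(Q)^q]\leq C\delta^{\xi(q)}$ for every square $Q$ of side $\delta\leq1$. See \cite[Theorems 2.11, 2.12, 2.14]{RV} and \cite[Chapter 3]{BP}. The uniformity in $Q$ comes from Kahane's comparison with the kernel $\log_+$, since $g$ is bounded.

\smallskip
\noindent(M2) For every square $Q$, $\E[\M(Q)^{4/\gamma^2}]=\infty$. See \cite{Kahane}, and \cite{Wong} for the exact tail.

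\smallskip
\noindent(M3) Let $a\in(0,2)$, and let $\sigma\neq0$ be a compactly supported measure with $\iint|x-y|^{-s}\dd\sigma\dd\sigma<\infty$ for all $s<2$. The chaos $\sigma_a$ of the field $a\Phi$ with reference measure $\sigma$ is almost surely nonzero, and for all measurable $G\geq0$,
\[\E\int G(x,\M)\dd\sigma_a(x)=\int\E\big[G(x,e^{a\gamma\Gamma(x,\cdot)}\M)\big]\dd\sigma(x).\]
These are the usual consequences of the $L^1$ convergence of the chaos \cite[Theorem 1.1]{Ber}, by the zero--one law and the Cameron--Martin formula; see \cite[Chapters 2 and 3]{BP}.

\smallskip
Let $m_j(n)=\sup_x\M(B(x,2^{-j})\cap B(0,n))$. Bounding a maximum over dyadic squares by a sum, (M1) gives, for $1<q<4/\gamma^2$ and $j\geq0$,
\begin{equation}\label{eq:mj}
\|m_j(n)\|_{L^q}\leq Cn^2\,2^{-j(\xi(q)-2)/q},\qquad\xi(q)-2=(q-1)(2-\tfrac{\gamma^2}2q)>0 .
\end{equation}
For $q=2/\gamma$, the exponent $(\xi(q)-2)/q$ equals $d_\gamma$. By the Borel--Cantelli lemma, we recover the known fact that almost surely, for all $n$ and all $d\in(0,d_\gamma)$, there is $C_0$ such that
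\begin{equation}\label{eq:frostman}
\M(B(x,r)\cap B(0,n))\leq C_0r^d\qquad\text{for all }x\in\C,\ r>0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:2}]
The measure $\M$ almost surely satisfies \eqref{eq:H}, so the almost sure convergence follows from Theorem \ref{th:1}.

We have $P_n(\M)\leq\M(B(0,n))+\sum_{j\geq0}m_j(n)$. By \eqref{eq:mj}, $\Xi(\M)\in L^q(\Omega^\M)$ for all $q<4/\gamma^2$. By Corollary \ref{co:moments}, for almost every $\M$, the integrals $\int[\theta]_K\dd\M$ are bounded in every $L^p(\Omega^X)$, and hence converge in every $L^p(\Omega^X)$. As their norms are dominated by $C_p\Xi(\M)$, they converge in $L^q(\Omega^\M,L^p(\Omega^X))$. For $p\geq q$, this space embeds into $L^p(\Omega^X,L^q(\Omega^\M))$ by Minkowski's inequality. Smaller values of $p$ follow.

For the last claim, we recover $\M$ from $\A(\M)$ by duality. Let $\psi\geq0$ be smooth, compactly supported and nonzero. With $\nabla^\perp=(-\partial_2,\partial_1)$, set
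\[\Psi=\int_{1/4}^{1/2}\frac{\nabla^\perp\psi(X_t)}{p_t(X_t)}\cdot\dd X_t .\]
The integrand is bounded, so $\Psi$ has moments of all orders.

Let $\mu=\M_{|B(0,n)}$, which is tame for $R=2n$, and let $u=\log|\cdot|*\mu$. By \eqref{eq:green},
\[2\pi\A(\mu)=\int_0^1\nabla^\perp u(X_t)\cdot\dd X_t-G(X_1)\]
for a bounded Borel function $G$. Since $\nabla^\perp\psi$ is divergence free, It\^o's isometry gives
\[\E^X[\Psi G(X_1)]=\int_{1/4}^{1/2}\int\nabla^\perp\psi\cdot\nabla(p_{1-t}*G)\dd x\dd t=0.\]
Using It\^o's isometry again, and $\Delta u=2\pi\mu$, we get
\[\E^X[\Psi\A(\mu)]=\frac1{8\pi}\int\nabla\psi\cdot\nabla u\dd x=-\frac14\int\psi\dd\mu .\]
The variables $\A(\M_{|B(0,n)})$ are bounded in $L^4(\Omega^X)$ by Corollary \ref{co:moments}, and are eventually equal to $\A(\M)$. Letting $n\to\infty$, we obtain
\[\int\psi\dd\M\leq4\,\E^X\big[|\Psi|\,|\A(\M)|\big].\]
Let $p>1$ and $q=4/\gamma^2$. By the H\"older and Minkowski inequalities, the $L^q(\Omega^\M)$ norm of the right-hand side is bounded by a constant times either of the two mixed norms of $\A(\M)$. That of the left-hand side is infinite by (M2).
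\end{proof}

\section{The Liouville measure of thin strips}

The H\"older continuity of $\A$ is governed by the measure of thin triangles, as observed in \cite{S21}. For small $\gamma$, Falconer and Jin \cite{FJ} proved that all the orthogonal projections of the Liouville measure have H\"older continuous densities. The following bound holds in the whole subcritical range. Its proof begins with Wolff's two-ends reduction \cite{Wolff}.

\begin{lemma}\label{le:strip}
Almost surely, for all $n$ and all $\kappa<\min(1,d_\gamma)$, there is $C$ such that $\M(S\cap B(0,n))\leq C\eps^\kappa$ for every $\eps\in(0,1]$ and every strip $S$ of width $\eps$. In particular, $\M$ charges no line.
\end{lemma}

\begin{proof}
We may assume that $\eps$ is a power of $2$, and replace $B(0,n)$ by a dyadic unit square $Q_0$. Fix $d\in(0,d_\gamma)$, $\eta>0$, an integer $k\geq3$, and a power $c$ of $2$ such that $9kc^\eta\leq\frac12$.

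For a dyadic square $Q\subset Q_0$ of side $\delta\geq\eps$, let $E_{Q,\eps}\subset Q^k$ be the set of $k$-tuples whose points are at mutual distances at least $c\delta$ and lie in a common strip of width $\eps$. Given $z_1$ and $z_2$, the other points lie within $C\eps$ of the line $(z_1z_2)$. So $E_{Q,\eps}$ has Lebesgue measure at most $C\delta^{2k}(\eps/\delta)^{k-2}$.

Applying (M3) $k$ times, with $a=\gamma$ and the Lebesgue measure on $Q$, we get
\[\E\Big[\frac{\M^{\otimes k}(E_{Q,\eps})}{\M(Q)^k}\Big]=\int_{E_{Q,\eps}}e^{\gamma^2\sum_{i<j}\Gamma(z_i,z_j)}\,\E\Big[\Big(\int_Qe^{\gamma^2\sum_i\Gamma(z_i,w)}\dd\M(w)\Big)^{-k}\Big]\dd z .\]
Here $\Gamma(z_i,z_j)\leq\log\frac1\delta+C$ and $\Gamma(z_i,w)\geq\log\frac1\delta-C$. By (M1), this expectation is at most
\[C(\eps/\delta)^{k-2}\,\delta^{\,2k-\gamma^2k(k-1)/2+\gamma^2k^2+\xi(-k)}=C(\eps/\delta)^{k-2}.\]
For each $\eps$ there are at most $2\eps^{-2}$ squares $Q$. By Markov's inequality and the Borel--Cantelli lemma, there is almost surely a constant $C$ such that, for all $\eps$ and $Q$,
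\begin{equation}\label{eq:tuples}
\M^{\otimes k}(E_{Q,\eps})\leq C\eps^{-3}(\eps/\delta)^{k-2}\M(Q)^k .
\end{equation}

Now let $S$ be a strip of width $\eps$. Among the squares above, choose $Q$ so as to maximise $\delta^{-\eta}\M(S\cap Q)$. Then $\M(S\cap Q_0)\leq\eps^{-\eta}\M(S\cap Q)$.

If $c\delta<\eps$, then $\M(S\cap Q)\leq C\eps^d$ by \eqref{eq:frostman}. Otherwise, by maximality, each disc of radius $c\delta$ carries a proportion at most $9c^\eta$ of $\M(S\cap Q)$, because it meets at most nine dyadic squares of side $c\delta$. Choosing $k$ points one after the other, we get $\M^{\otimes k}(E_{Q,\eps})\geq2^{-k}\M(S\cap Q)^k$. By \eqref{eq:tuples} and \eqref{eq:frostman},
\[\M(S\cap Q)\leq C\eps^{-5/k}(\eps/\delta)\,\delta^d\leq C\eps^{\min(1,d)-5/k}.\]
It remains to take $d$ close to $d_\gamma$, $\eta$ small and $k$ large.
\end{proof}

\section{Chen's relation and regularity}\label{sec:chen}

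We prove Theorem \ref{th:3} in two steps.

\begin{proof}[Proof of the positive statements]
We condition on $\M$. On the event where the path stays in $B(0,n)$, we may replace $\M$ by $\mu=\M_{|B(0,n)}$. Set $N_t=\Im\int_0^tb_\mu(X_u)\dd X_u$ and
\[\A_{s,t}=\frac1{2\pi}\Big(N_t-N_s-\int\Arg\frac{X_t-z}{X_s-z}\dd\mu(z)\Big).\]
By Theorem \ref{th:1}, the Markov property and scaling, this is a modification of the family of limits. It is continuous by dominated convergence, since $\mu$ charges no line. Off the sides of the triangle,
\[\Arg\frac{X_u-z}{X_s-z}+\Arg\frac{X_t-z}{X_u-z}-\Arg\frac{X_t-z}{X_s-z}=2\pi\epsilon_{s,u,t}\one_{T_{s,u,t}}(z).\]
Integrating against $\mu$ gives the Chen relation for all triples at once.

Let $0<2\beta<d<d_\gamma$. By \eqref{eq:frostman}, the image $\nu$ of $\mu$ by $z\mapsto(z-X_s)/\sqrt{t-s}$ satisfies $\nu(B(x,r))\leq C_0(t-s)^{d/2}r^d$. Hence $\Xi(\nu)\leq C(t-s)^{d/2}$. By Corollary \ref{co:moments} and Fatou's lemma,
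\[\|\A_{s,t}\|_{L^p(\Omega^X)}\leq C_p(t-s)^{d/2}\qquad\text{for all }p<\infty.\]
By the Borel--Cantelli lemma, almost surely, $|\A_{s,t}|\leq C(t-s)^\beta$ for all dyadic intervals $[s,t]$. By \eqref{eq:frostman} and the H\"older continuity of $X$, we also have $\mu(T_{s,u,t})\leq C(t-s)^\beta$ for all triples.

Let $s<t$ be dyadic numbers, and let $u$ be a dyadic number of $[s,t]$ with the smallest denominator. Then $[s,u]$ is a union of consecutive dyadic intervals $[t_i,t_{i+1}]$ of strictly increasing lengths, so that $t_{i+1}-s\leq2(t_{i+1}-t_i)$. The Chen relation for the triples $(s,t_i,t_{i+1})$ gives
\[|\A_{s,u}|\leq C\sum_i(t_{i+1}-t_i)^\beta\leq C'(u-s)^\beta.\]
The interval $[u,t]$ is treated symmetrically. The Chen relation for $(s,u,t)$ and continuity then show that $\A$ is $\beta$-regular.

Finally, for $s\leq t\leq t'$,
\[|\A_{s,t'}-\A_{s,t}|\leq|\A_{t,t'}|+\mu(T_{s,t,t'}),\]
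and $T_{s,t,t'}$ lies in a strip of width $|X_{t'}-X_t|$. By Lemma \ref{le:strip}, the right-hand side is at most $C(t'-t)^\beta$ for any $\beta<\frac12\min(1,d_\gamma)$. Increments in the first variable are bounded in the same way.
\end{proof}

\begin{proof}[Proof of optimality]
\emph{The exponent $d_\gamma/2$.} Let $\beta>d_\gamma/2$. Choose $a\in(0,2)$ and $\eta>0$ such that
\[\kappa:=2+\tfrac{\gamma^2}2+\eta-a\gamma<2\beta.\]
Let $\mathcal Y$ be the set of points $x$ such that, for infinitely many $j$, the disc $B(x,2^{-j})$ is contained in a triangle $T_{s,u,t}$ with $t-s\leq2\cdot4^{-j}$.

Fix $v\leq\frac12$. The triangle with vertices $X_{v+i4^{-j}}$, $i=1,2,3$, contains $B(X_v,2^{-j})$ with a positive probability that does not depend on $j$. By Blumenthal's law, $X_v\in\mathcal Y$ almost surely. Hence the occupation measure $\sigma$ of $X_{|[0,1/2]}$ is almost surely carried by $\mathcal Y$. It also satisfies the energy condition of (M3). We now condition on $X$.

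For fixed $x$ and $p>0$, (M1) gives
\[\PP\big(\M(B(x,r))<r^{2+\gamma^2/2+\eta}\big)\leq Cr^{p\eta-\gamma^2p^2/2}.\]
For small $p$, this is summable along $r=2^{-j}$. Moreover $e^{a\gamma\Gamma(x,\cdot)}\geq cr^{-a\gamma}$ on $B(x,r)$. By (M3), almost surely, $\sigma_a$-almost every $x$ lies in $\mathcal Y$ and satisfies $\liminf_j2^{j\kappa}\M(B(x,2^{-j}))>0$. Since $\sigma_a\neq0$, such a point exists, and so
\[\sup_{s<u<t}\M(T_{s,u,t})/(t-s)^\beta=\infty.\]
By \eqref{eq:chen}, $\A$ is not $\beta$-regular. As $\A_{s,s}=0$, it is not $\beta$-H\"older continuous either.

\emph{The exponent $1/2$.} Let $\beta>\frac12$ and $r>0$, and condition on $\M$. Among $n$ equal sectors of $B(0,r)$, one, say $\Sigma_n$, has measure at least $\M(B(0,r))/n>0$. Let $t_n$ be the first time at which $X$ hits the part of the bisecting ray of $\Sigma_n$ lying between the radii $2r$ and $3r$. The probability $\alpha(r)$ that $t_n\leq\frac12$ does not depend on $n$. It tends to $1$ as $r\to0$, by scaling and recurrence.

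With probability tending to $1$ as $n\to\infty$, during $[t_n,t_n+n^{-2}\log n]$ the path moves by less than $r/2$ and meets both rays that bound $\Sigma_n$. In that case $\Sigma_n\subset T_{0,t,t'}$ for some $t<t'\leq t+n^{-2}\log n$. Thus, with probability at least $\alpha(r)$, such times exist in $[0,1]$ for infinitely many $n$.

If $\A$ were $\beta$-H\"older continuous, \eqref{eq:chen} would give $\M(B(0,r))/n\leq C(n^{-2}\log n)^\beta$ for these $n$, which is impossible. Letting $r\to0$ completes the proof.
\end{proof}

\end{document}
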